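\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sW}{\mathscr W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Strong binding limits of honeycomb operators]{Strong binding limits of honeycomb Schr\"odinger operators: general potentials and sharp atomic radii}
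\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fefferman, Lee-Thorp and Weinstein proved that the two lowest dispersion surfaces of $-\Delta+\lambda^2V$ converge, after rescaling, to those of Wallace's model of graphene. Their $V$ is a honeycomb array of atoms that have an energy gap and a radius of at most $0.33$ bond lengths. We prove the same convergence for a large class of honeycomb potentials with no atomic structure, including every one that is minimal exactly on the honeycomb. For a generic honeycomb potential we show that the limit is the nearest neighbor model on the triangular, honeycomb or kagome lattice, and we determine which. For arrays of atoms we find the optimal radii, in bond lengths: $1/3$ if no energy gap is assumed, $0.44079\ldots$ for the original statement, and $1/2$ if the Dirac energy and the hopping coefficient may be renormalized.
\end{abstract}

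\maketitle

\section{Introduction}

This article concerns the bottom of the spectrum of
\[
H=-\Delta+\lambda^2V(x),\qquad x\in\R^2,\quad \lambda\to\infty,
\]
where $V$ is a honeycomb lattice potential in the sense of \cite{FW12}. We ask for which $V$ the two lowest bands are described by the tight-binding model of Wallace \cite{Wal}, and what takes its place for other $V$.

\subsection{Wallace's model and previous work}
In Wallace's model an electron hops between adjacent vertices of the honeycomb $\bH$. If $\mathbf v_1,\mathbf v_2$ generate the period lattice, its dispersion surfaces are $\pm\sW(k)$, where
\[
\sW(k)=|\gamma(k)|,\qquad \gamma(k)=1+e^{ik\cdot\mathbf v_1}+e^{ik\cdot\mathbf v_2}.
\]
They meet conically over the vertices of the Brillouin zone.

Fefferman, Lee-Thorp and Weinstein \cite[Theorem 6.1]{FLW} derived this model from $H$, with exponentially small errors in all derivatives. They take $V$ to be a sum of translates of an atomic potential $V_0$. They assume a bound (GS) on the atomic ground state energy, a spectral gap (EG) above it, and that $V_0$ is supported in a disc of radius less than a constant $r_{critical}$. A computer-assisted lemma gives $0.33a\le r_{critical}<0.5a$, where $a$ is the bond length.

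Later work treats sharply terminated structures \cite{FW20}, disjoint radial wells in a strong magnetic field \cite{SW}, and the limit of widely separated atoms \cite{Caz}. For non-degenerate minima, semiclassical analysis \cite{HS,Si84,Out,Car} reduces $H$ to an interaction matrix whose entries are governed by the Agmon distance; see \cite{Ker,KRL} for lattices with six-fold symmetry. To recognize this matrix as a nearest neighbor model, one must know which wells are closest in the Agmon distance. In \cite[Hypothesis 1.4.A]{KRL}, for instance, it is assumed that they are the Euclidean nearest neighbors.

\subsection{Summary of results}
We show that this last property is forced by the symmetry and the topology of the plane (Lemma \ref{lem:nn}). We also give a reduction that allows degenerate wells and exponentially small gaps inside an atom. This leads to three theorems.

\smallskip\noindent\textbf{Theorem \ref{thm:gap}.} Suppose the wells of $V$ are bounded and none is invariant under a six-fold rotation of the crystal. Then the convergence of \cite{FLW} holds as soon as the third periodic eigenvalue is not exponentially close to the first.

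\smallskip\noindent\textbf{Theorem \ref{thm:orbit}.} Suppose all wells are bounded and equivalent under the symmetry group, as they are generically. Then no spectral hypothesis is needed, and we give a necessary and sufficient geometric condition for the two-band Wallace limit. Generically the only alternatives are the kagome and triangular models.

\smallskip\noindent\textbf{Theorem \ref{thm:atom}.} For arrays of atoms, the theorem of \cite{FLW} holds without (GS) and (EG) up to the radius $a/3$. With (EG) it holds up to
\begin{equation}\label{eq:rstar}
r_*=\frac{\sqrt{59-18\sqrt3}-\sqrt{11-6\sqrt3}}{2\sqrt{26}}\;a=0.44079\ldots\,a,
\end{equation}
and with renormalized constants it holds up to $a/2$. None of these three radii can be increased.

\subsection{Outline}
Section \ref{sec:setup} describes the potentials, and Section \ref{sec:main} states the results. Section \ref{sec:LS} reduces the eigenvalue problem to a finite matrix, and Section \ref{sec:disp} studies its zeros. Section \ref{sec:geom} contains the geometric lemmas. Theorems \ref{thm:gap} and \ref{thm:orbit} are proved in Section \ref{sec:control}, and Theorem \ref{thm:atom} in Sections \ref{sec:atom} and \ref{sec:sharp}.

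Several tools are borrowed. Filling all wells but one comes from \cite{HS,Car}, and the weighted estimates are those of Agmon and Combes--Thomas. The use of analyticity in $k$, and the averaging of the free Green's function over rotations, come from \cite{FLW}. Crossing arguments for minimal geodesics go back to Morse and Hedlund \cite{Hed}. Lemma \ref{lem:metric} is an elementary relative of results in \cite{FFR}.

\subsection{Notation and conventions}
We identify $\R^2$ with $\C$ and put $\omega=e^{i\pi/3}$. Let $\mathbf v_{1,2}=(\sqrt3\pm i)/2$, $\Lambda=\Z\mathbf v_1\oplus\Z\mathbf v_2$, $a=1/\sqrt3$ and $\bH=\Lambda\cup(a+\Lambda)$.

The eigenvalues of $H$ on $k$-pseudo-periodic functions are $E_1(k)\le E_2(k)\le\cdots$. We also write $E_-=E_1$ and $E_+=E_2$. Recall that $E_1(0)$ is simple and is the bottom of the spectrum of $H$. The zeros of $\sW$ are the points $\pm K$, $K=(0,4\pi/3)$, and their translates by the dual lattice. The function $\sW$ is comparable to the distance to its zeros.

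Positive constants $c,C$ are independent of $\lambda$ and may change from line to line, and $\lambda$ is always large. We write $X\preceq Y$ if $X\le e^{o(\lambda)}Y$, uniformly in the other variables. Sections \ref{sec:LS}--\ref{sec:control} apply equally when $\lambda$ runs through a sequence.

\section{Honeycomb potentials, wells and atoms}\label{sec:setup}

Let $G$ be the group generated by $\Lambda$ and the rotation by $60^\circ$ about the hexagon center $a\bar\omega$. It is also generated by the $60^\circ$ rotations that it contains. Its rotation centers form three orbits:
\begin{itemize}
\item $\cC_6$, the hexagon centers, a triangular lattice;
\item $\cC_3=\bH$;
\item $\cC_2$, the midpoints of the bonds, a kagome lattice.
\end{itemize}
The stabilizer $G_v$ of $v\in\cC_n$ is cyclic of order $n$. The set $\cC_n$ has $6/n$ points per period cell, and $G$ is transitive on its pairs of nearest neighbors.

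A \emph{honeycomb potential} is a smooth, real, $G$-invariant function $V$. Put $U=V-\min V$ and $Z=\{U=0\}$. The \emph{wells} are the connected components of $Z$. We say that $V$ has \emph{bounded wells} if their diameters are uniformly bounded. The \emph{Agmon distance} $d(x,y)$ is the infimum of $\int\sqrt U\,|dx|$ over paths from $x$ to $y$. It is a continuous $G$-invariant pseudo-metric, and its open balls are connected.

An \emph{atom} is a function $V_0\in C_c^\infty(\R^2)$ with $V_0\le0$, $\min V_0=-1$ and $V_0(\omega x)=V_0(x)$. It generates the honeycomb potential
\[
V(x)=\sum_{v\in\bH}V_0(x-v).
\]
Let $E_0^\lambda$ be the ground state energy of $-\Delta+\lambda^2V_0$ and $p>0$ its normalized ground state. As in \cite{FLW}, put
\[
\rho_\lambda=\lambda^2\int|V_0(y)|\,p(y)\,p(y+a)\,dy .
\]
A test function near a minimum of $V_0$ shows that $E_0^\lambda=-\lambda^2+o(\lambda^2)$, so (GS) always holds. The hypothesis (EG) says that the rest of the spectrum of $-\Delta+\lambda^2V_0$ lies above $E_0^\lambda+c$. Wherever we assume (EG), a gap $\succeq1$ is enough.

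\section{Main results}\label{sec:main}

\begin{definition}\label{def:TB}
Put $E_D=E_1(K)$ and $t_\lambda=(E_2(0)-E_1(0))/6$. A honeycomb potential has \emph{property} (TB) if for every $\beta_{max}$ there are $c,\lambda_\star>0$ such that, for $\lambda>\lambda_\star$:
\begin{enumerate}
\item[(i)] whenever $\sW(k)\ne0$ and $|\beta|\le\beta_{max}$,
\[
\Big|\partial_k^\beta\Big\{\frac{E_\pm(k)-E_D}{t_\lambda}\mp\sW(k)\Big\}\Big|\le e^{-c\lambda}\,\sW(k)^{1-|\beta|};
\]
\item[(ii)] $E_3(k)\ge E_D+e^{c\lambda}t_\lambda$ for all $k$.
\end{enumerate}
An atom has \emph{property} (TB$_0$) if the potential it generates has (TB), and moreover
\[
|t_\lambda-\rho_\lambda|+|E_D-E_0^\lambda|\le e^{-c\lambda}\rho_\lambda .
\]
\end{definition}

By (i), the two lowest bands touch exactly at the zeros of $\sW$, and they do so conically. By (ii), they are isolated from the other bands. Property (TB$_0$) is the conclusion of \cite[Theorem 6.1]{FLW}, together with the separation of the third band proved in Section 9 of that paper.

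\begin{theorem}[Potentials with an energy gap]\label{thm:gap}
Let $V$ be a honeycomb potential with bounded wells, none of which is invariant under a $60^\circ$ rotation in $G$. If $E_3(0)-E_1(0)\ge e^{-o(\lambda)}$, then $V$ has property {\rm(TB)}.
\end{theorem}

Next suppose that the wells are bounded and form a single $G$-orbit. Fix $x_0\in Z$, and define
\[
s=\min_{g\in G,\ g\ne1}d(x_0,gx_0),\qquad
\Gamma=\big\langle\, g\ne1:\ d(x_0,gx_0)=s\,\big\rangle .
\]
Thus $\Gamma$ is the group generated by the cheapest tunneling events.

\begin{theorem}[Classification]\label{thm:orbit}
Let the wells of $V$ be bounded and form a single $G$-orbit. Then either $\Gamma=G$, or $\Gamma$ is the stabilizer of a rotation center. In the second case put $S=\min_{g\notin\Gamma}d(x_0,gx_0)$ and $N=6/|\Gamma|$. There are numbers $E_0$ and $\rho=e^{-\lambda S+o(\lambda)}$ such that $E_{N+1}(k)\ge E_0+e^{c\lambda}\rho$, and the numbers $(E_j(k)-E_0)/\rho$, $j\le N$, equal the following up to $O(e^{-c\lambda})$, uniformly in $k$:
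\[
\begin{array}{lll}
|\Gamma|=6:& 3-\sW(k)^2&\text{(triangular lattice)},\\[2pt]
|\Gamma|=3:& -\sW(k),\quad \sW(k)&\text{(honeycomb)},\\[2pt]
|\Gamma|=2:& -1-\sW(k),\quad -1+\sW(k),\quad 2&\text{(kagome lattice)}.
\end{array}
\]
Moreover:
\begin{enumerate}
\item $V$ has property {\rm(TB)} if and only if $|\Gamma|=3$.
\item The hypotheses hold, with $\Gamma\neq G$, on an open dense set of honeycomb potentials in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

If $Z=\bH$, then $s=0$ and $\Gamma=G_{x_0}$. Hence \emph{every honeycomb potential that is minimal exactly on the honeycomb has property} (TB), however degenerate its minima are.

\begin{theorem}[Optimal atomic radii]\label{thm:atom}
Let $r>0$, and consider atoms with $\supp V_0\subset\{|x|<r\}$.
\begin{enumerate}
\item All of them have {\rm(TB$_0$)} if $r\le a/3$. If $r>a/3$, one of them generates a potential without {\rm(TB)}.
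\item All those satisfying {\rm(EG)} have {\rm(TB$_0$)} if and only if $r\le r_*$, with $r_*$ as in \eqref{eq:rstar}.
\item All those satisfying {\rm(EG)} generate a potential with {\rm(TB)} if and only if $r\le a/2$.
\end{enumerate}
If $r\le a/2$, then those satisfying {\rm(EG)} and $V_0(\bar x)=V_0(x)$ have {\rm(TB$_0$)}.
\end{theorem}

\begin{remark}
In the kagome case the two lowest surfaces still converge uniformly to Wallace's. Property (TB) fails there because the third band is not separated from them. We do not identify the limit in the non-generic case $\Gamma=G$. Outside Theorem \ref{thm:atom}(1), we do not treat exponentially close resonances between inequivalent wells.
\end{remark}

\section{Low-lying bands via Lyapunov--Schmidt reduction}\label{sec:LS}

Let $\cC\subset\R^2$ be a $G$-invariant set of sites with $N<\infty$ points per cell. We write $H$ as a background operator $A$ minus one potential $W_v$ for each site, and assume the following.

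\smallskip
\noindent(A0) We have $0\le W_v\le C\lambda^2$, $\supp W_v\subset B(v,C)$ and $W_{gv}=W_v\circ g^{-1}$ for $g\in G$. With $A=H+\sum_vW_v$, all the operators $A-W_v$ have the same lowest eigenvalue $E_0$. Moreover $A-E_0\ge\alpha$, where $1\ge\alpha\succeq1$.
\smallskip

Let $p_v>0$ be the normalized ground state of $A-W_v$. For $|z|\le\alpha/2$ put
\begin{gather*}
\cR(z)=(A-E_0-z)^{-1},\qquad B_{vw}(z)=W_v^{1/2}\cR(z)W_w^{1/2},\\
q_v=W_v^{1/2}p_v,\qquad T_v=1-B_{vv}(0),\qquad d\nu_v=W_vp_v\,dx .
\end{gather*}
Here $T_v$ acts on $\mathcal H_v=L^2(\{W_v>0\})$. Let $\cR(x,x')>0$ be the kernel of $\cR(0)$. Then
\begin{equation}\label{eq:p}
p_v(x)=\int\cR(x,x')\,d\nu_v(x'),\qquad T_vq_v=0 .
\end{equation}
We have $\alpha\le\|q_v\|^2\le C\lambda^2$. Harnack's inequality at scale $1/\lambda$ gives $\|p_v\|_\infty\le C\lambda$. Hence the total mass of $\nu_v$ is $e^{o(\lambda)}$. The \emph{hopping coefficients} are
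\begin{equation}\label{eq:t}
t_{vw}=\langle q_v,B_{vw}(0)q_w\rangle=\int p_w\,d\nu_v=\iint\cR\,d\nu_v\,d\nu_w\qquad(v\ne w),
\end{equation}
and we put $\rho=\max_{v\neq w} t_{vw}$. The remaining hypotheses involve a number $\theta=\theta_\lambda\in(0,1]$ and concern all $v\ne w$.

\smallskip
\noindent(A1) $T_v\ge\theta$ on $q_v^\perp$, and $\|B_{vw}(z)\|\le\theta e^{-c\lambda|v-w|}$ for $|z|\le\alpha/2$.

\smallskip
\noindent(A2) $|\langle y,B_{vw}(0)q_w\rangle|^2\le\rho\, e^{-c\lambda|v-w|}\langle y,T_vy\rangle$ for $y\perp q_v$.

\smallskip
\noindent(A3) $t_{vw}\le\rho\,e^{-c\lambda|v-w|}$, except on a fixed $G$-invariant set of pairs with $|v-w|\le C$, called \emph{bonds}.
\smallskip

Let $\mathsf t(k)$ be the $N\times N$ matrix with entries $\sum_\tau t_{v,w+\tau}e^{ik\cdot\tau}$. Here $v,w$ run through a set of representatives of $\cC/\Lambda$, and the sum is over those $\tau\in\Lambda$ for which $\{v,w+\tau\}$ is a bond.

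\begin{proposition}\label{prop:LS}
Under {\rm(A0)} and {\rm(A1)}, we have $E_{N+1}(k)-E_0\succeq\theta\ge e^{c\lambda}\rho$.

Assume also {\rm(A2)} and {\rm(A3)}, and fix a large constant $C_0$. There is a holomorphic $N\times N$ matrix
\begin{equation}\label{eq:M}
M(k,z)=z+\mathsf t(k)+O(\rho e^{-c\lambda}),\qquad |\operatorname{Im}k|<1,\quad |z|<C_0\rho,
\end{equation}
which is Hermitian for real $(k,z)$ and inherits the symmetries of $H$. For real $(k,z)$, the number of its positive (respectively zero) eigenvalues is the number of $j$ with $E_j(k)<E_0+z$ (respectively $E_j(k)=E_0+z$).

In particular $E_1(k)-E_0,\dots,E_N(k)-E_0$ are the eigenvalues of $-\mathsf t(k)$, up to $O(\rho e^{-c\lambda})$.
\end{proposition}

\begin{proof}
Consider families $y_v\in\mathcal H_v$ with $y_{v+\tau}=e^{ik\cdot\tau}y_v(\cdot-\tau)$. Identify such a family with its $N$ components at the representatives. Define
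\[
(B(k,z)y)_v=\sum_wB_{vw}(z)y_w .
\]
By (A1) the sum converges, and $B$ is holomorphic for $|\operatorname{Im}k|<1$ and $|z|<\alpha/2$.

For real $k$ we have $B=J\cR(z)J^*$, where $Jf=(W_v^{1/2}f)_v$ acts on $k$-pseudo-periodic functions and $J^*J=\sum W_v$. So for real $z$, the Birman--Schwinger principle says that the positive and zero eigenvalues of $B-1$ count the $E_j(k)$ below and at $E_0+z$.

Write $B-1=-T+D$, where $T=\bigoplus T_v$. By (A1) and Cauchy's estimates,
\[
\|D(k,0)\|\le\theta e^{-c\lambda},\qquad \|D(k,z)-D(k,0)\|\preceq|z|\quad(|z|\le\alpha/4).
\]
Hence $\|D\|\le\theta/2$ for $|z|\le z_0$, with some $z_0\succeq\theta$. Let $\Pi$ be the projection onto the orthogonal complement of the $N$ vectors $q_v$. For real $k$ and $z=z_0$, the operator $B-1$ is negative definite on the range of $\Pi$. So $E_{N+1}(k)\ge E_0+z_0$. Also $\rho\le C\lambda^2\theta e^{-c\lambda}$ by (A1). This proves the first assertion.

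Now let $|z|<C_0\rho$, and let $M$ be the Schur complement
\[
M_{vw}=\langle q_v,Dq_w\rangle+\big\langle q_v,D\Pi\,[\Pi(T-D)\Pi]^{-1}\Pi Dq_w\big\rangle .
\]
It has the stated counting and symmetry properties. On the range of $\Pi$, the inverse has the form $T^{-1/2}XT^{-1/2}$ with $\|X\|\le2$. By (A2),
\[
\|T^{-1/2}\Pi Dq_w\|^2\preceq\rho e^{-c\lambda}+|z|^2/\theta\preceq\rho e^{-c\lambda}.
\]
The same holds for $D^*=D(\bar k,\bar z)$. So the second term of $M_{vw}$ is $O(\rho e^{-c\lambda})$.

For the first term, the resolvent identity and \eqref{eq:p} give
\[
\langle q_v,(B_{vv}(z)-B_{vv}(0))q_v\rangle=z+z^2\langle p_v,\cR(z)p_v\rangle .
\]
For $v\ne w$, (A1) and Cauchy's estimates give
\[
\langle q_v,B_{vw}(z)q_w\rangle=t_{vw}+O(|z|e^{-c\lambda|v-w|}).
\]
Summing and using (A3) yields \eqref{eq:M}. The last assertion follows by counting positive eigenvalues, since $\|\mathsf t(k)\|\le C\rho$.
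\end{proof}

The next lemma supplies the gap in (A1).

\begin{lemma}\label{lem:poinc}
Assume {\rm(A0)}, fix $v$, and let $\eta=\eta_\lambda>0$. Let $Q_1,\dots,Q_n$, $n\le6$, be sets with $\nu_v(Q_i)\succeq1$. Say that $x$ \emph{sees} $Q_i$ if $\cR(x,x')\ge\eta$ for all $x'\in Q_i$. Join $i$ to $j$ if every point of $Q_i$ sees $Q_j$. Suppose that this graph is connected, and that every point of $\supp\nu_v$ sees some $Q_i$. Then for $y=fq_v\perp q_v$,
\[
\|y\|^2\preceq\int|f|^2d\nu_v\preceq\eta^{-1}\langle y,T_vy\rangle .
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_v$. The first inequality holds because $\|y\|^2=\int|f|^2p_v\,d\nu$. By \eqref{eq:p},
\begin{equation}\label{eq:dir}
\langle y,T_vy\rangle=\frac12\iint\cR(x,x')\,|f(x)-f(x')|^2\,d\nu(x)\,d\nu(x').
\end{equation}
Put $I=\eta^{-1}\langle y,T_vy\rangle$, and let $f_i$ be the $\nu$-average of $f$ over $Q_i$. If every point of a set $Y$ sees $Q_i$, then Jensen's inequality gives $\int_Y|f-f_i|^2d\nu\preceq I$. Therefore $|f_i-f_j|^2\preceq I$ for joined $i,j$, and hence for all $i,j$. It follows that $\int|f-f_1|^2d\nu\preceq I$.

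Finally $\int fp_v\,d\nu=0$, so $|f_1|\,\|q_v\|^2\le\int|f-f_1|\,p_v\,d\nu$. Thus $|f_1|^2\preceq I$.
\end{proof}

\section{Dispersion surfaces}\label{sec:disp}

\begin{proposition}\label{prop:TB}
Assume {\rm(A0)--(A3)} with $\cC=\bH$, the bonds being the pairs of nearest neighbors. Then {\rm(TB)} holds, and $|t_\lambda-\rho|+|E_D-E_0|\le\rho e^{-c\lambda}$.
\end{proposition}

\begin{proof}
By symmetry $t_{vw}=\rho$ on every bond. So \eqref{eq:M} gives
\[
\rho^{-2}\det M(k,\rho\mu)=\mu^2-\gamma(k)\gamma(-k)+O(e^{-c\lambda}).
\]
By Rouch\'e's theorem this function has exactly two zeros in $|\mu|<C_0/2$. For real $k$ they are $\mu_\pm(k)=(E_\pm(k)-E_0)/\rho$. (If $E_-=E_+$, then $M$ vanishes there and the zero is double.) The sum of the zeros and the sum of their squares are given by contour integrals. Hence
\[
\mu_\pm=f_1\pm\sqrt{\sW^2+f_2},
\]
where $f_1,f_2$ are holomorphic and $O(e^{-c\lambda})$ in $|\operatorname{Im}k|<1$. On $\R^2$, each derivative of $f_1,f_2$ is therefore $O(e^{-c\lambda})$.

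Let $\sW(k_\star)=0$. The rotation by $120^\circ$ about $0$ preserves the fiber over $k_\star$. It fixes the vector $q_0$ of that fiber and multiplies $q_a$ by a non-trivial cube root of unity. So $M(k_\star,z)$ is diagonal. A half-turn composed with complex conjugation exchanges the two sublattices, so the diagonal entries agree for real $z$. Thus $E_-(k_\star)=E_+(k_\star)$. This value equals $E_D$, because $E_j(-k)=E_j(k)$.

It follows that $f_2(k_\star)=0$ and $f_1(k_\star)=(E_D-E_0)/\rho$. Both $\sW^2$ and $\sW^2+f_2$ are non-negative and vanish at $k_\star$, so $\nabla f_2(k_\star)=0$ as well. By Taylor's theorem and Leibniz's rule,
\begin{gather*}
|\partial^\beta\sW|\le C\sW^{1-|\beta|},\qquad
|\partial^\beta(f_2/\sW^2)|\le Ce^{-c\lambda}\sW^{-|\beta|},\\
|\partial^\beta(f_1-f_1(K))|\le Ce^{-c\lambda}\sW^{1-|\beta|}.
\end{gather*}
Apply these bounds to
\[
\frac{E_\pm-E_D}{\rho}\mp\sW=f_1-f_1(K)\pm\sW\Big(\sqrt{1+f_2/\sW^2}-1\Big).
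\]
We obtain (i) with $\rho$ in place of $t_\lambda$. Taking $k=0$ gives $t_\lambda/\rho=1+O(e^{-c\lambda})$, so (i) holds as stated. Part (ii) is contained in Proposition \ref{prop:LS}.
\end{proof}

\section{Geometric lemmas}\label{sec:geom}

In this section $V$ has bounded wells. Let $d^\delta\le d$ be the Agmon distance defined by $(U-\delta)_+$.

\begin{lemma}\label{lem:metric}
\begin{enumerate}
\item $d(x,y)\ge c|x-y|-C$.
\item For $x\ne y$, we have $d(x,y)=0$ if and only if $x,y$ lie in the same well.
\item For each small $\eps>0$ there is $\delta>0$ with $d^\delta\ge(1-\eps)d-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider paths in a fixed disc whose Agmon lengths tend to $0$. A subsequence converges in the Hausdorff sense to a continuum. If this is not a point, it lies in $Z$; otherwise the paths would cross a fixed annulus on which $U>0$. Let $R$ exceed the diameters of the wells. By periodicity, a path between two points at Euclidean distance $R$ then has Agmon length at least some $c>0$. This gives (1), and then the ``only if'' part of (2).

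Tile the plane by closed parallelograms of mesh $1/j$, periodic under $\Lambda$. Call a tile \emph{bad} if it meets $Z$. Since $\nabla U=0$ on $Z$, Taylor's theorem shows that a bad tile $Q$ has $d$-diameter at most $Cj^{-2}\sup_Q|D^2U|^{1/2}$. Also $D^2U=0$ almost everywhere on $Z$. Hence the sum of the $d$-diameters of the bad tiles in a fixed disc tends to $0$ as $j\to\infty$. A well is covered by a connected union of bad tiles, so (2) follows.

For (3), choose $R$ so that $d(x,y)\ge1$ when $|x-y|\ge R$. Choose $j$ so that the sum above is at most $\eps$ for every disc of radius $R+2$. Outside the bad tiles $U$ has a positive lower bound. So for small $\delta$ we have $\sqrt{(U-\delta)_+}\ge(1-\eps)\sqrt U$ there.

Take a path from $x$ to $y$ inside a disc of radius $R$, with $d^\delta$-length $l$. Whenever it enters a bad tile, jump to its last point in that tile. This shows that $d(x,y)\le(1-\eps)^{-1}l+\eps$. Now cut an arbitrary path into such pieces, all but the last with endpoints at Euclidean distance $R$. For these pieces $\eps\le\eps\, d(x,y)$. Summing gives $d^\delta\ge(1-\eps)^2d-\eps$, which proves (3).
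\end{proof}

\begin{lemma}\label{lem:planar}
Let $\Omega\subset\R^2$ be non-empty, open and connected, and suppose that its images under $G$ are pairwise equal or disjoint. Then its stabilizer is trivial, or $G_v$ for a rotation center $v$, or $G$.
\end{lemma}

\begin{proof}
Suppose the stabilizer contains a translation $\tau\ne0$. Then $\Omega$ contains a curve with $\sigma(t+1)=\sigma(t)+\tau$. Let $g\in G$ be any $60^\circ$ rotation. The map $(t,t')\mapsto\sigma(t)-g\sigma(t')$ is a bounded perturbation of an invertible linear map, so it has a zero by Brouwer's theorem. Thus $g\Omega=\Omega$, and the stabilizer is $G$.

Otherwise the stabilizer is trivial or is generated by a rotation $h$ about a center $v$. In the latter case we must show that $g\Omega$ meets $\Omega$ for each $g\in G_v$. This is clear if $v\in\Omega$. If not, a path in $\Omega$ from a point $x$ to $hx$ and its images under $h$ form a closed curve $\sigma$ with non-zero winding number about $v$.

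Suppose $g\sigma$ misses $\sigma$. Then the winding number of $\sigma$ is constant on $g\sigma$. The two curves have the same smallest and largest distance to $v$. So this winding number is non-zero at a point of $g\sigma$ nearest to $v$, and zero at a farthest point. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $X_1,X_2,X_3\subset Z$ be finite sets at mutual Agmon distance at least $S$. No point $m\notin Z$ satisfies $d(m,X_i)=S/2$ for all three.
\end{lemma}

\begin{proof}
Suppose $m$ does, and put $b=\sqrt{U(m)}>0$. For small $t$, the circle $|y-m|=t$ contains points $y_i$ with $d(y_i,X_i)\le S/2-bt+o(t)$. Two of them are within Euclidean distance $\sqrt3\,t$. Hence $S\le S-(2-\sqrt3)bt+o(t)$, which is false.
\end{proof}

A \emph{clustering} consists of points $x_0\in Z$, $v_0\in\R^2$ and a number $s_0\ge0$ with two properties. First, $G_{v_0}$ is generated by elements $g$ with $d(x_0,gx_0)\le s_0$. Second,
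\[
S:=\min_{g\notin G_{v_0}}d(x_0,gx_0)>s_0 .
\]
Its sites are $\cC=Gv_0$, and its clusters are the finite sets $X_v=\{gx_0:gv_0=v\}$. Thus $S=\min_{v\ne w}d(X_v,X_w)$.

\begin{lemma}[Nearest neighbors]\label{lem:nn}
Consider a clustering with $v_0\in\cC_n$. Assume one of the following:
\begin{enumerate}
\item[(a)] the wells form a single $G$-orbit;
\item[(b)] $n=3$, and no well is invariant under a $60^\circ$ rotation in $G$.
\end{enumerate}
Then $d(X_v,X_w)=S$ if and only if $v,w$ are Euclidean nearest neighbors in $\cC_n$.
\end{lemma}

\begin{proof}
By transitivity it suffices to prove ``only if''. Put $d_u=d(\cdot,X_u)$, so that $d_u+d_{u'}\ge S$ for $u\ne u'$. Let $d(X_v,X_w)=S$. By Lemma \ref{lem:metric}(1) there is a point $m$ with $d_v(m)=d_w(m)=S/2$. Put
\[
\mathcal A=\{u:d_u(m)=S/2\},\qquad\Sigma=\{g\in G:d(m,gm)=0\}.
\]
Then $\Sigma$ is a finite group that preserves $\mathcal A$.

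\emph{Claim. Let $\cE\subset\mathcal A$ be $\Sigma$-invariant with at least two elements. Join two sites if they lie in a common set $g\cE$, $g\in G$. Then the resulting graph on $\cC_n$ is connected.}

Fix $s'\in(s_0/2,S/2)$ and put
\[
Y=\bigcup_{u\in\cE}\Big(\{d_u<s'\}\cup\{d_u+d(\cdot,m)<S/2+\eps\}\Big).
\]
Each set $\{d_u<s'\}$ is connected, because $2s'>s_0$. Each set $\{d_u+d(\cdot,m)<S/2+\eps\}$ meets $X_u$, and each of its points is joined to $m$ inside it by a nearly shortest path. So $Y$ is open and connected. Clearly $gY$ meets $Y$ if $g\cE$ meets $\cE$.

The converse holds for small $\eps$. Only finitely many $g$ are concerned. Suppose that $g\cE\cap\cE=\emptyset$ but $gY$ meets $Y$ for every $\eps>0$. By compactness there are a point $x$ and sites $u\in\cE$, $u'\in g\cE$ such that
\begin{align*}
&d_u(x)\le s'\quad\text{or}\quad d_u(x)+d(x,m)\le S/2,\\
&d_{u'}(x)\le s'\quad\text{or}\quad d_{u'}(x)+d(x,gm)\le S/2 .
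\end{align*}
Since $d_u+d_{u'}\ge S$, this forces $d(x,m)=d(x,gm)=0$. Then $g\in\Sigma$ and $g\cE=\cE$, a contradiction.

For each component of the graph, take the union of those $gY$ for which $g\cE$ lies in the component. These unions are open, connected and disjoint, and $G$ permutes them. The stabilizer of one of them contains $G_u$ for at least two sites $u$. By Lemma \ref{lem:planar} it is $G$. This proves the Claim.

If $\cE=\{u,u'\}$, every edge of the graph has the form $\omega^l(u-u')$. Then by connectedness every difference of two sites lies in $\Z[\omega]\,(u-u')$. Non-zero elements of $\Z[\omega]$ have modulus at least $1$. So $u,u'$ are nearest neighbors.

If $m\notin Z$, then $\mathcal A=\{v,w\}$ by Lemma \ref{lem:corner}, and we take $\cE=\mathcal A$. Under (a) this is the only case: a point of $Z$ has $d_u=0$ for one site $u$, and $d_{u'}\ge S$ for the others.

It remains to treat $m\in Z$ under (b). Now $\Sigma$ is the stabilizer of a well, so $|\Sigma|\le3$.
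\begin{itemize}
\item If $|\Sigma|=1$, take $\cE=\{v,w\}$.
\item If $\Sigma=\{1,g\}$, take $\cE=\{v,gv\}$ and then $\cE=\{w,gw\}$. Both are pairs of nearest neighbors, and they have the same midpoint. So they coincide, and $w=gv$.
\item If $|\Sigma|=3$, we may assume that $\Sigma$ does not fix $v$. Take $\cE=\Sigma v$. Rotations by $120^\circ$ preserve the two sublattices of $\bH$, so each $g\cE$ lies in one sublattice. This contradicts the Claim.\qedhere
\end{itemize}
\end{proof}

\section{Controlling the perturbation theory; proofs of Theorems \ref{thm:gap} and \ref{thm:orbit}}\label{sec:control}

In this section $V$ has bounded wells, and we subtract a constant so that $V=U$. Then $0\le E_1(0)=o(\lambda^2)$.

\subsection{Lower and upper bounds on tunneling}
The first lemma holds for any bounded, uniformly continuous $U\ge0$.

\begin{lemma}\label{lem:harnack}
Let $f>0$ solve $\Delta f=Qf$ on $\R^2$, where $-C\lambda^2\le Q\le\lambda^2(U+o(1))$. Then $f(x)\succeq e^{-\lambda d(x,y)}f(y)$, uniformly for $x,y$ in bounded sets.
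\end{lemma}

\begin{proof}
Put $\psi=\log f$. Harnack's inequality and interior estimates at scale $1/\lambda$ give $|\nabla\psi|\le C\lambda$. Also $|\nabla\psi|^2=Q-\Delta\psi$. Let $\zeta\ge0$ be a mollifier at scale $\lambda^{-1/2}$. Then $|\psi-\psi*\zeta|\le C\lambda^{1/2}$, and by Jensen's inequality
\[
|\nabla(\psi*\zeta)|^2\le Q*\zeta-\sum_j\partial_j\psi*\partial_j\zeta\le\lambda^2(U+o(1)).
\]
Integrate along a path whose Agmon length is within $\eps$ of $d(x,y)$. By compactness, such paths can be chosen with Euclidean length at most $C_\eps$.
\end{proof}

\begin{lemma}\label{lem:loc}
Fix $\delta>0$. Let $f$ be real, periodic and normalized on a cell, and let $\Delta f=Qf$ with $Q\ge\lambda^2(\min(U,\delta)-o(1))$. Then the integral of $f^2$ over the part of a cell where $U\ge\delta$ is at most $e^{-c\lambda}$.
\end{lemma}

\begin{proof}
Put $\Phi=\frac12\sqrt\delta\,\dist(\cdot,\{U\le\delta/2\})$. Integration by parts over a cell gives
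\[
\int(Q-\lambda^2|\nabla\Phi|^2)\,e^{2\lambda\Phi}f^2\le0 .
\]
On $\{U>\delta/2\}$ the bracket is at least $c\lambda^2$. Elsewhere $\Phi=0$ and the bracket is at least $-o(\lambda^2)$. Finally $\Phi\ge c$ on $\{U\ge\delta\}$.
\end{proof}

\begin{lemma}\label{lem:green}
Let $P=-\Delta+\lambda^2U+R$, where $R$ is real and periodic with $\|R\|_\infty=o(\lambda^2)$. Suppose $P\ge\alpha$, where $1\ge\alpha\succeq1$.
\begin{enumerate}
\item For each $\eps>0$, all large $\lambda$, all $|z|\le\alpha/2$ and all measurable sets $X,Y$,
\[
\|\mathbf 1_X(P-z)^{-1}\mathbf 1_Y\|\le e^{\eps\lambda-(1-\eps)\lambda d(X,Y)}.
\]
\item On bounded sets, $P^{-1}(x,x')\succeq e^{-\lambda d(x,x')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $P'=P-\lambda^2(U-\delta)_+$. Let $e'$ be the bottom of its spectrum and $f$ its periodic ground state. If $e'\le1$, then Lemma \ref{lem:loc} gives $\alpha\le\langle f,Pf\rangle\le e'+e^{-c\lambda}$. So in any case $P'\ge3\alpha/4$.

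The bounded function $\Phi=\min\{d^\delta(\cdot,Y),d^\delta(X,Y)\}$ satisfies $|\nabla\Phi|^2\le(U-\delta)_+$. Hence, as quadratic forms,
\[
\operatorname{Re}\,e^{\lambda\Phi}(P-z)e^{-\lambda\Phi}\ge P'-|z|\ge\alpha/4 .
\]
So the norm is at most $4\alpha^{-1}e^{-\lambda d^\delta(X,Y)}$. Now use Lemma \ref{lem:metric}(3).

(2) The kernel dominates that of $(-\Delta+C\lambda^2)^{-1}$. So it is at least $c$ for $|x-x'|\le2/\lambda$. Put $B'=B(x',1/\lambda)$ and $f=\lambda^2P^{-1}\mathbf 1_{B'}$. Then $f\ge c$ on $B'$, and Lemma \ref{lem:harnack} applies with $Q=\lambda^2U+R-\lambda^2\mathbf 1_{B'}/f$. Thus $f(x)\succeq e^{-\lambda d(x,x')}$. For $|x-x'|>2/\lambda$, Harnack's inequality in the second variable gives $f(x)\le CP^{-1}(x,x')$.
\end{proof}

\subsection{Verification of (A0)--(A3)}
Let $\phi>0$ be the periodic ground state of $H$, normalized on a cell. It is $G$-invariant. Let $x_\lambda$ be a maximum point of $\phi$. Then $\phi\ge c$ on $B(x_\lambda,1/\lambda)$ by Harnack's inequality. Since $\Delta\phi(x_\lambda)\le0$, we have $U(x_\lambda)\le E_1(0)/\lambda^2\to0$.

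Suppose that $x_0\in Z$ and $d(x_\lambda,x_0)\to0$. Given a small $\eps$, take $\delta$ from Lemma \ref{lem:metric}(3) and put
\[
\chi=\min\{1,(2-d^\delta(\cdot,x_0)/\eps)_+\}.
\]
This function depends only on the well containing $x_0$. It is supported in $\{d(\cdot,x_0)\le4\eps\}$, and it equals $1$ on $B(x_\lambda,1/\lambda)$. Its gradient vanishes where $U<\delta$. So by Lemma \ref{lem:loc},
\begin{equation}\label{eq:cut}
\langle\chi\phi,(H-E_1(0))\chi\phi\rangle=\int\phi^2|\nabla\chi|^2\le e^{-c\lambda}\|\chi\phi\|^2 .
\end{equation}

\begin{proposition}\label{prop:cluster}
Let $(x_0,v_0,s_0)$ be a clustering with $d(x_\lambda,x_0)\to0$. Let $b_\lambda$ be a function with $0\le b_\lambda\le o(\lambda^2)$, supported in $\{d(\cdot,x_0)\le o(1)\}$. Put $W_v=\sum_{g:\,gv_0=v}b_\lambda\circ g^{-1}$, and assume that
\begin{equation}\label{eq:plug}
\inf\operatorname{spec}\Big(H+\sum_vW_v\Big)-E_1(0)\succeq1 .
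\end{equation}
Then {\rm(A0)--(A3)} hold, the bonds being the pairs with $d(X_v,X_w)=S$. On every bond, $t_{vw}=e^{-\lambda S+o(\lambda)}$.
\end{proposition}

\begin{proof}
We have $A-W_{v_0}\ge H$, and the two operators agree on $\supp\chi$ if $\eps$ is small. So \eqref{eq:cut} gives $E_1(0)\le E_0\le E_1(0)+e^{-c\lambda}$. By \eqref{eq:plug}, $E_0$ lies below the spectrum of $A$, so it is an eigenvalue, and (A0) holds. Lemma \ref{lem:green} applies to $P=A-E_0$.

Use Lemma \ref{lem:poinc} with the sets $g(\supp b_\lambda)$, $g\in G_{v_0}$. By symmetry each carries at least one sixth of the mass of $\nu_{v_0}$. By Lemma \ref{lem:green}(2) and the definition of a clustering, we may take $\eta=e^{-\lambda s_0-o(\lambda)}$. Hence $T_v\ge\theta=e^{-\lambda s_0-o(\lambda)}$ on $q_v^\perp$.

Put $d_{vw}=d(X_v,X_w)$. For each $\eps>0$, Lemma \ref{lem:green}(1) gives
\begin{equation}\label{eq:Bvw}
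\|B_{vw}(z)\|\le e^{\eps\lambda-(1-\eps)\lambda d_{vw}} .
\end{equation}
Lemma \ref{lem:green}(2) and \eqref{eq:t} give $t_{vw}\succeq e^{-\lambda S}$ on bonds. Together these show that $t_{vw}=e^{-\lambda S+o(\lambda)}$ on bonds, and that $\rho=e^{-\lambda S+o(\lambda)}$.

Since $S>s_0$, Lemma \ref{lem:metric}(1) shows that $d_{vw}\ge c|v-w|$ and
\[
d_{vw}-s_0\ge c\,d_{vw},\qquad 2d_{vw}-s_0-S\ge c\,d_{vw},
\]
and also that $d_{vw}-S\ge c\,d_{vw}$ off the bonds. Insert these three inequalities in \eqref{eq:Bvw}, with $\eps$ small. They give (A1), (A2) and (A3) respectively. For (A2) we also use $\|y\|^2\le\theta^{-1}\langle y,T_vy\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
If (TB) fails for some $\beta_{max}$, there are $\lambda_j\to\infty$ at which (i) or (ii) fails with $c=1/j$. So it suffices to prove (TB) along a subsequence of any given sequence. We may therefore assume that $x_\lambda\to x_0\in Z$.

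Let $\Sigma$ be the stabilizer of the well containing $x_0$. By hypothesis $|\Sigma|\le3$. Lemma \ref{lem:planar}, applied to a small Agmon ball about $x_0$, shows that $\Sigma$ is trivial or is the full stabilizer of a rotation center.

For small $\eps$, the $G$-images of $\chi\phi$ are equal or have disjoint supports. Summing them over $\Lambda$ gives $6/|\Sigma|$ periodic test functions with disjoint supports. By \eqref{eq:cut},
\[
E_{6/|\Sigma|}(0)\le E_1(0)+e^{-c\lambda}.
\]
The gap hypothesis now forces $|\Sigma|=3$. Thus $\Sigma=G_{v_0}$ with $v_0\in\bH$, and $(x_0,v_0,0)$ is a clustering.

The difference of the two test functions is odd under a half-turn, so the eigenfunction for $E_2(0)$ is odd. Write a real $G$-invariant function as $\psi=\beta\phi+\psi^\perp$, with $\psi^\perp\perp\phi$ on a cell. It follows that
\[
\langle\psi,(H-E_1(0))\psi\rangle\ge(E_3(0)-E_1(0))\|\psi^\perp\|^2\succeq\|\psi^\perp\|^2 .
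\]
Take $b_\lambda=\mathbf 1_{B(x_\lambda,1/\lambda)}$ and $W=\sum W_v$. Then
\[
\beta^2\preceq\beta^2\int W\phi^2\le2\int W\psi^2+C\|\psi^\perp\|^2 .
\]
The periodic ground state of $H+W$ is $G$-invariant, so these two inequalities give \eqref{eq:plug}. Proposition \ref{prop:cluster}, Lemma \ref{lem:nn}(b) and Proposition \ref{prop:TB} now yield (TB). \qed

\subsection{Proof of Theorem \ref{thm:orbit}}
For small $\eps$, the group $\Gamma$ is the stabilizer of the component of $\{d(\cdot,Gx_0)<s/2+\eps\}$ that contains $x_0$. It is non-trivial. By Lemma \ref{lem:planar}, either $\Gamma=G$ or $\Gamma=G_{v_0}$ for some $v_0\in\cC_n$.

Since all wells are equivalent, we can choose $x_\lambda$ with $d(x_\lambda,x_0)\to0$. Let $b_\lambda$ equal $\eps_\lambda\lambda^2$ on $\{d(\cdot,x_0)<\eps_\lambda\}$ and $0$ elsewhere. If $\eps_\lambda\to0$ slowly enough, then $\lambda^2U+\sum W_v\ge E_1(0)+1$ everywhere. So \eqref{eq:plug} holds.

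\emph{The case $\Gamma=G_{v_0}$.} Here $(x_0,v_0,s)$ is a clustering. By Proposition \ref{prop:cluster} and Lemma \ref{lem:nn}(a), Proposition \ref{prop:LS} applies, and $\mathsf t(k)/\rho$ is the Bloch adjacency matrix of $\cC_n$. Its eigenvalues are $\sW^2-3$ for $n=6$ and $\pm\sW$ for $n=3$. For $n=2$ they are $1\pm\sW$ and $-2$, because the kagome lattice is the line graph of the honeycomb. This gives the three limits.

For $n=3$, Proposition \ref{prop:TB} gives (TB). For $n=6$ we have $E_2(K)>E_1(K)$, so (i) fails. For $n=2$ we have $t_\lambda\sim\rho$ and $E_3(0)-E_D\le C\rho$, so (ii) fails.

\emph{The case $\Gamma=G$.} Here $s>0$, and $(x_0,x_0,0)$ is a clustering with $N=6$ and $S=s$. Its bonds form a connected graph, and $t_{vw}\succeq\rho$ on each of them. The matrix $\mathsf t(0)$ is symmetric and non-negative, with equal row sums. So the gap below its largest eigenvalue is $\succeq\rho$. Proposition \ref{prop:LS} gives $t_\lambda\succeq\rho$ and $E_3(0)-E_D\le C\rho$. Hence (ii) fails. This proves (1).

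\emph{Genericity.} Consider the potentials for which $Z=Gx_0$, the minimum at $x_0$ is non-degenerate, and $\Gamma\ne G$.

This set is open. Under a small perturbation the minimum moves continuously and keeps its stabilizer. The distances $d(x_0,gx_0)$ are upper semicontinuous, as one sees by fixing a path. By Lemma \ref{lem:metric}(3) they are lower semicontinuous and remain large for distant $gx_0$. So no new minimizing $g$ appears.

The set is also dense. Given any $V$, choose $x_0\in Z$. Add a small non-negative invariant function that vanishes exactly on $Gx_0$, with positive Hessian there. If $x_0$ is a rotation center, then $\Gamma=G_{x_0}$ and we are done.

Otherwise let $d(x_0,g_0x_0)=s>0$, and choose $m$ at distance $s/2$ from both points. Then $d(m,Z)=s/2$. Replace $U$ by $U(1-\eta\xi)$. Here $\xi$ is smooth and invariant, $0\le\xi\le1$, $\xi(m)=1$, and $\xi$ is supported in a small neighborhood of $Gm$. The new distance from $x_0$ to $g_0x_0$ is less than $s$.

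Any path between distinct points of $Z$ with new length less than $s$ passes close to a point $hm$, $h\in G$. Its old length is less than $s/\sqrt{1-\eta}$. If the neighborhood and $\eta$ are small, both endpoints are therefore at old distance exactly $s/2$ from $hm$. By Lemma \ref{lem:corner} they are $hx_0$ and $hg_0x_0$. So the new group $\Gamma$ is generated by $g_0$, and it is not $G$. \qed

\section{Arrays of atoms; positive assertions of Theorem \ref{thm:atom}}\label{sec:atom}

\subsection{The gap and the coupling}
For later use we place the atoms on any $G$-invariant set $\cC$, with minimal spacing $a'$. Let $\supp V_0\subset\{|x|\le r_0\}$ with $r_0<a'/2$. Take $W_v=\lambda^2|V_0(\cdot-v)|$ and $A=-\Delta$. Then (A0) holds with $\alpha=1$ and $E_0=E_0^\lambda=-\kappa^2$, where $\kappa/\lambda\to1$. Each $\nu_v$ is a translate of the measure $d\nu=\lambda^2|V_0|p\,dx$, which is invariant under rotation by $60^\circ$.

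The kernel is now $\cR(x-x')=\frac1{2\pi}K_0(\kappa|x-x'|)$. Recall that $e^tK_0(t)$ is decreasing and is comparable to $t^{-1/2}$ for $t\ge1$. By the heat kernel formula, the kernel of $\cR(z)$ is dominated by that of $\cR(|z|)$. Hence, for $v\ne w$,
\begin{equation}\label{eq:free}
\|B_{vw}(z)\|+\sup_{|x-v|\le r_0}p_w(x)\preceq e^{-(\kappa-1)(|v-w|-2r_0)} .
\end{equation}

\begin{lemma}\label{lem:atomgap}
If $r_0<a'/3$, then {\rm(A1)} and {\rm(A2)} hold. If {\rm(EG)} holds, then {\rm(A1)} holds with $\theta\succeq1$.
\end{lemma}

\begin{proof}
Some disc $Q=B(y,1/\lambda)$ with $|y|\le r_0$ has $\nu(Q)\succeq1$. Every $x$ with $|x|\le r_0$ is within distance $r_0$ of one of the points $\omega^ly$. Also $|y-\omega y|\le r_0$. So Lemma \ref{lem:poinc} applies to the six discs $\omega^lQ$, with $\eta=e^{-\lambda r_0-o(\lambda)}$. If $3r_0<a'$, this and \eqref{eq:free} give (A1).

Next, $B_{vw}(0)q_w=W_v^{1/2}p_w$. For $y=fq_v\perp q_v$, the Cauchy--Schwarz inequality, \eqref{eq:t}, \eqref{eq:free} and Lemma \ref{lem:poinc} give
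\begin{align*}
|\langle y,B_{vw}(0)q_w\rangle|^2&\le\int|f|^2d\nu_v\int p_w^2\,d\nu_v\\
&\preceq\langle y,T_vy\rangle\;t_{vw}\,e^{-(\kappa-1)(|v-w|-3r_0)} .
\end{align*}
This is (A2).

Finally assume (EG). By \eqref{eq:dir}, the largest eigenvalue of $B_{vv}(0)$ is $1$. Let $\beta>0$ be the next. On a two-dimensional space we then have $A-E_0\le W_v/\beta$, and hence $A-W_v-E_0\le(\beta^{-1}-1)\lambda^2$. So (EG) gives $1-\beta\succeq1$. With \eqref{eq:free} this proves (A1).
\end{proof}

From now on $\cC=\bH$ and $r_0<a/2$.

\emph{Proof of the ``if'' part of (3).} Lemma \ref{lem:atomgap} and Proposition \ref{prop:LS} give $E_3(0)-E_0\succeq1$. Also $E_1(0)\le E_0$, because $V\le V_0$. Each well lies in one of the disjoint discs $\{|x-v|\le r_0\}$, $v\in\bH$, and a $60^\circ$ rotation in $G$ moves every such disc. So Theorem \ref{thm:gap} applies. \qed

\subsection{Distant hopping}
Given $y$, let $\tilde y$ be one of the points $\omega^ly$ with $|\arg\tilde y|\le30^\circ$. The quantity $|a/2-\tilde y|+|y|$ is non-decreasing in $|y|$ along rays. So for $|y|\le a/2$,
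\begin{equation}\label{eq:076}
|a/2-\tilde y|+|y|\le\big(\tfrac12+\sin15^\circ\big)a<0.76\,a .
\end{equation}
Hence, for $x,y\in\supp\nu$,
\[
|v-w+x-y|\ge|a-\tilde x-\tilde y|+|v-w|-1.52\,a .
\]
If $v,w$ are not nearest neighbors, then $|v-w|\ge\sqrt3\,a$. The rotation invariance of $\nu$ then gives
\begin{align*}
t_{vw}&\le e^{-\kappa(|v-w|-1.52a)}\sum_{l,l'}\iint\cR(a-\omega^lx-\omega^{l'}y)\,d\nu(x)\,d\nu(y)\\
&=36\,e^{-\kappa(|v-w|-1.52a)}\rho_\lambda .
\end{align*}
So $\rho=\rho_\lambda$, and (A3) holds with the nearest neighbors as bonds.

By Proposition \ref{prop:TB}, property (TB$_0$) now follows from (A1) and (A2). In view of Lemma \ref{lem:atomgap}, this proves the positive part of (1).

\subsection{The critical radius}
Put
\[
\ell(y)=\min_{l,l'}|a-\omega^ly-\omega^{l'}y| .
\]

\begin{lemma}\label{lem:euclid}
\begin{enumerate}
\item If $|y|\le r_*$, then $\ell(y)\le2(|a-\tilde y|-r_*)$.
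\item There is a point $y_*$ with $|y_*|=r_*$ such that the star $\cS=\bigcup_l[0,\omega^ly_*]$ satisfies $\dist(\cS,a+\cS)=2(|a-y_*|-r_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $a=1$. Let $0<r<L$ solve
\[
L^2+r^2+\sqrt3\,Lr=1,\qquad L^2+r^2-\sqrt3\,Lr=4(L-r)^2 .
\]
Then $Lr=3/(8+2\sqrt3)$ and $(L\pm r)^2=1+(\pm2-\sqrt3)Lr$. This gives $r=r_*$ and $L=0.5936\ldots$.

Let $y_*=r_*e^{i\vartheta_*}$ be the point of the upper half-plane with $|1-y_*|=L$. Then $17^\circ<\vartheta_*<18^\circ$. By the first equation, $1-y_*$ makes an angle of $30^\circ$ with $y_*$, and hence also with $\bar\omega y_*$. By the second,
\begin{equation}\label{eq:tie}
|1-2y_*|=|1-(1+\bar\omega)y_*|=2(L-r_*).
\end{equation}

(1) By symmetry let $y=\sigma e^{i\vartheta}$, with $\sigma\le r_*$ and $0\le\vartheta\le30^\circ$. Put
\[
F_1(y)=2|1-y|-|1-2y|,\qquad F_2(y)=2|1-y|-|1-(1+\bar\omega)y| .
\]
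Both equal $2r_*$ at $y_*$. It suffices to show that $\max(F_1,F_2)\ge2r_*$.

Let $\vartheta\le\vartheta_*$. We have
\[
\partial_\vartheta F_1=2\sigma\sin\vartheta\,\big(|1-y|^{-1}-|1-2y|^{-1}\big)\le0,
\]
since $3\sigma<2\cos\vartheta$. So $F_1\ge2r_*$ on the arc $\sigma=r_*$, $\vartheta\le\vartheta_*$. The set $\{F_1\ge2r_*\}$ is the convex region bounded by one branch of a hyperbola with foci $\frac12$ and $1$. It contains $0$, so it contains the whole sector.

Let $\vartheta\ge\vartheta_*$. Since $1+\bar\omega=\sqrt3\,e^{-i\pi/6}$, the function $F_2$ increases with $\vartheta$. On the segment $[0,y_*]$ the angle between $y$ and $1-y$ is at most $30^\circ$. So $\partial_\sigma F_2\le-2\cos30^\circ+\sqrt3=0$ there. Hence $F_2(y)\ge F_2(\sigma e^{i\vartheta_*})\ge F_2(y_*)$.

(2) Since $\cS=-\cS$, the distance in question is that from $1$ to $\cS+\cS$. This set is the union of the six segments $[0,2\omega^ly_*]$ and the six rhombi spanned by consecutive arms of $\cS$. It is symmetric in each line $\R\omega^ly_*$. So a point nearest to $1$ lies in the sector between $\bar\omega y_*$ and $y_*$.

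Of the two segments in that sector, $[0,2y_*]$ is the closer. Its nearest point is $2y_*$, because $\cos\vartheta_*>2r_*$. The nearest point of the rhombus is $(1+\bar\omega)y_*$, because $\cos\vartheta_*$ and $\cos(60^\circ-\vartheta_*)$ both exceed $3r_*/2$. Now use \eqref{eq:tie}.
\end{proof}

\emph{Proof of the ``if'' part of (2).} Assume (EG) and $r_0<r_*$. Since $\theta\succeq1$, condition (A2) follows from
\begin{equation}\label{eq:goal}
\sup_{|x-v|\le r_0}p_w(x)^2\le\rho\,e^{-c\lambda|v-w|}.
\end{equation}
Cover $\supp\nu$ by $O(\lambda^2)$ discs $Q_y=B(y,1/\lambda)$ with $|y|\le r_0$. For $|x-v|\le r_0$, \eqref{eq:p} gives
\[
p_w(x)\preceq\max_y\ \nu(Q_y)\,e^{-\kappa(|v-w-y|-r_0)} .
\]
For nearest neighbors, $|v-w-y|\ge|a-\tilde y|$. For other pairs, \eqref{eq:076} gives $|v-w-y|\ge|a-\tilde y|+|v-w|-1.26\,a$.

On the other hand, restrict the double integral \eqref{eq:t} for $\rho$ to two rotated copies of $Q_y$. This gives
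\[
\rho\succeq\nu(Q_y)^2e^{-\lambda\ell(y)}.
\]
By Lemma \ref{lem:euclid}(1), $\ell(y)\le2(|a-\tilde y|-r_0)-2(r_*-r_0)$. Together these bounds prove \eqref{eq:goal}.

If $V_0(\bar x)=V_0(x)$, we may instead restrict the integral to $Q_{\tilde y}$ and its mirror image. Then $\ell(y)$ is replaced by
\[
a-2\operatorname{Re}\tilde y\le2(|a-\tilde y|-r_0)-(a-2r_0).
\]
So \eqref{eq:goal} holds for all $r_0<a/2$. This proves the last assertion of Theorem \ref{thm:atom}. \qed

\section{Optimality of the radii; completion of the proof of Theorem \ref{thm:atom}}\label{sec:sharp}

We use the fact that an atom with a unique, non-degenerate global minimum satisfies (EG). This follows from the harmonic approximation \cite{Si83}; see also \cite[Section 4.1]{FLW}.

\subsection{Radius larger than $a/3$}
Choose $\sigma$ with $a/3<\sigma<\min(r,a/2)$. Let $V_0$ be the sum of six translates of a radial atom of very small radius $r_0$, centered at the points $\omega^l\sigma$. Then $V$ is an array of these small atoms on $\cC=\bH+\{\omega^l\sigma:0\le l\le5\}$, with $N=12$.

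The minimal spacing is $a'=a-2\sigma<\sigma$. It is attained only by the pairs that face each other across a bond of $\bH$. There are three such pairs per cell, and they are disjoint. For small $r_0$, Lemma \ref{lem:atomgap} gives (A1) and (A2). Since $\rho\succeq e^{-\lambda(a'+2r_0)}$, \eqref{eq:free} gives (A3) with these pairs as bonds.

The eigenvalues of $-\mathsf t(0)$ are $-\rho$, $0$ and $\rho$, with multiplicities $3$, $6$ and $3$. A $60^\circ$ rotation in $G$ permutes the three pairs cyclically. So it acts on the lowest eigenspace with eigenvalues $1,\omega^2,\bar\omega^2$.

The counting in Proposition \ref{prop:LS} holds separately in each eigenspace of this rotation. Hence the three lowest periodic eigenfunctions of $H$ carry these three characters. The ground state is invariant, and complex conjugation exchanges the other two. Therefore $E_2(0)=E_3(0)$ for large $\lambda$, and (TB) fails.

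\subsection{Radius larger than $r_*$}
Fix $r'$ with $r_*<r'<\min(r,a/2)$, and let $\eps>0$ be small. Put
\[
V_0=-(1-\eps)\chi_1-\eps\chi_2,
\]
where $\chi_1,\chi_2$ are smooth, take values in $[0,1]$, and satisfy the following.
\begin{itemize}
\item $\chi_1$ is invariant under rotation by $60^\circ$. It equals $1$ near the star $\cS$ and is supported within distance $\eps$ of $\cS$.
\item $\chi_2$ is radial, positive for $|x|\le r'$, and supported in $|x|<\min(r,a/2)$. It equals $1$ only at $0$, where it has a non-degenerate maximum.
\end{itemize}
Then $V_0$ satisfies (EG). Put $L=|a-y_*|$.

We have $(-\Delta+\kappa^2-\eps\lambda^2)p\le\lambda^2\chi_1p$. So $p(x)\preceq e^{-\lambda(\dist(x,\cS)-C\eps)}$ on bounded sets. By Lemma \ref{lem:euclid}(2),
\[
\rho_\lambda\preceq e^{-2\lambda(L-r_*-C\eps)} .
\]

Next, $\max p\ge c$, because $\kappa^2\le\lambda^2\int|V_0|p^2$. The maximum points of $p$ tend to $0$, since $\Delta p\le0$ there. Apply Lemma \ref{lem:harnack} with $U=1+V_0$, which is at most $\eps$ on $\cS$ and at most $1$ everywhere. It gives $p(x)\succeq e^{-\lambda(\sqrt\eps+|x-y_*|)}$ on bounded sets.

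The disc $|x-a|\le r'$ is at distance $L-r'$ from $y_*$, and $V_0(x-a)\le-c$ on it. Using $p$ as a test function for $H$, we get
\[
E_0^\lambda-E_1(0)\ge\lambda^2\int|V_0(x-a)|\,p(x)^2\,dx\succeq e^{-2\lambda(L-r'+\sqrt\eps)} .
\]
For small $\eps$ this is exponentially larger than $\rho_\lambda$. Property (TB$_0$) would give $E_0^\lambda-E_1(0)\le4\rho_\lambda$, so it fails. By part (3), this potential nevertheless has (TB).

\subsection{Radius larger than $a/2$}
Let $V_0=-(1-|x|^2)\chi(x)$. Here $\chi$ is smooth and radial, $0\le\chi\le1$, $\chi=1$ for $|x|\le a/2$, and $\chi$ is supported in $|x|<\min(r,0.6a)$. Then (EG) holds.

Only nearest neighbors $v,w$ have overlapping supports. On such an overlap,
\[
V(x)\ge-2+|x-v|^2+|x-w|^2\ge-2+a^2/2,
\]
and $V(x)=-2+a^2/2$ exactly at the midpoint of the bond. Elsewhere $V\ge-1$. So $Z=\cC_2$ and $|\Gamma|=2$. By Theorem \ref{thm:orbit}, (TB) fails. This completes the proof of Theorem \ref{thm:atom}. \qed

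\end{document}
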